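\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\scrC{{\mathcal C}}
\def\scrD{{\mathcal D}}
\def\scrF{{\mathcal F}}
\def\scrG{{\mathcal G}}
\def\scrH{{\mathcal H}}
\def\scrM{{\mathcal M}}
\def\scrO{{\mathcal O}}
\def\scrP{{\mathcal P}}
\def\scrQ{{\mathcal Q}}
\def\scrY{{\mathcal Y}}
\def\sfT{{\mathsf T}}
\def\sfN{{\mathsf N}}
\def\sfU{{\mathsf U}}
\def\eps{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\diam}{diam}
\newcommand{\GaG}{\Gamma\backslash G}
\newcommand{\dimH}{\dim_{\mathrm{H}}}

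\begin{document}
\title[Sharp recurrence of horocycles and planes]{Sharp recurrence of horocycles and geodesic planes in hyperbolic manifolds with Fuchsian ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma\backslash\HH^n$ be a convex cocompact hyperbolic manifold with Fuchsian ends and critical exponent $\delta$. We prove that a natural random walk equidistributes in the convex core along every geodesic $m$-plane that meets the core and lies in no proper closed geodesic submanifold. We deduce that the boundary of every such plane meets the limit set in dimension at least $\delta-(n-m)$, which is the value for almost every plane. We also obtain a lower bound with this exponent for the time that an individual horocycle spends in the core.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\scrM=\Gamma\backslash\HH^n$ be a convex cocompact hyperbolic manifold of infinite volume, where $\Gamma$ is a torsion-free discrete subgroup of $G=\SO_0(n,1)$. Let $\Lambda$ be the limit set of $\Gamma$ and $\delta$ its critical exponent. The frame bundle of $\scrM$ is $\GaG$. This article is about how often a \emph{given} orbit of a unipotent subgroup of $G$ returns to the convex core of $\scrM$.

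For a full horospherical subgroup $\sfN\cong\RR^{n-1}$ the theory is essentially complete. The invariant Radon measures were classified by Burger \cite{Burger}, Roblin \cite{Roblin} and Winter \cite{Winter}. Every recurrent orbit equidistributes towards the Burger--Roblin measure, by Maucourant and Schapira \cite{MS1} and Mohammadi and Oh \cite{MOjoin}. Edwards \cite{Edwards} made this effective on geometrically finite surfaces, with an error governed by the height in the cusps of the geodesic through the starting point. Tamam and Warren \cite{TW} treated higher dimensions. Underlying these results is the knowledge of the correct normalization: in the convex cocompact case, a ball of radius $T$ in a recurrent $\sfN$-orbit meets the core in a set of measure $\asymp T^\delta$.

For a proper subgroup $\sfU<\sfN$, such as the horocycle flow of a $3$-manifold, even the exponent in this normalization is a problem. A $\sfU$-orbit lies over a geodesic plane $P$ of dimension $m=\dim\sfU+1$, and its returns to the core are governed by the \emph{slice} $\Lambda\cap\partial P$. The slicing theorem of Marstrand and Mattila \cite{Mattila} predicts the exponent $\delta-(n-m)$, and there is an ergodic theory for almost every orbit \cite{MOerg,MS2}. Neither says anything about a prescribed orbit. The situation for self-similar sets is comparable. The theorems of Shmerkin \cite{Shmerkin} and Wu \cite{Wu} bound every slice from \emph{above}, while lower bounds such as those of Jin and Sahlsten \cite{JS} concern a positive measure set of slices in each direction.

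The setting in which individual orbits are best understood is that of manifolds with \emph{Fuchsian ends}. Here McMullen, Mohammadi and Oh \cite{MMO1,MMO2} and Lee and Oh \cite{LO} classified the closures of geodesic planes and of unipotent orbits. They used the fact that all slices are uniformly thick. This yields a lower bound for the exponent, but one that depends on the thickness constant and not on $\delta$. Recently Miller \cite{Miller} classified the $\SO_0(m,1)$-invariant Radon measures. Oh \cite{Oh} deduced from his work that distinct maximal \emph{closed} planes have exponents with lower limit at least $\delta-(n-m)$, provided that $m\geq3$ or $\delta>n-\frac32$; she also proved convergence under further hypotheses.

We prove that the predicted exponent is a lower bound for \emph{every} plane outside the closed submanifolds, in every dimension and codimension and with no condition on $\delta$.

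\subsection{The convex core and closed subspaces}
Let $n\geq3$ and let $\scrC\subset\HH^n$ be the convex hull of $\Lambda$. From now on $\scrM$ has Fuchsian ends. This means that the core $\Gamma\backslash\scrC$ is compact, has non-empty interior, and has non-empty totally geodesic boundary. For $n=3$ these are the rigid acylindrical manifolds, whose limit sets are round Sierpi\'nski carpets. One has $n-2<\delta<n-1$ (cf.\ \cite[Section 12]{LO}).

Fix $m$ with $2\leq m<n$, and put
\begin{equation*}
q:=n-m,\qquad \delta_m:=\delta-q>0.
\end{equation*}
By a \emph{subspace} we mean a complete totally geodesic submanifold of $\HH^n$, and by a \emph{plane} a subspace of dimension $m$. Let $\scrP$ be the space of planes, and $\scrP^*$ the open subset of planes that meet the interior of $\scrC$.

A subspace $Q$ is \emph{closed} if its $\Gamma$-translates form a locally finite family, that is, if it covers a properly immersed submanifold of $\scrM$. We let $\scrQ$ be the set of closed subspaces $Q$ with $m\leq\dim Q<n$ that meet $\scrC$. It is countable, and it contains the hyperplanes bounding $\scrC$. We call a plane \emph{generic} if it meets $\scrC$ and is contained in no member of $\scrQ$. For $n=3$, the generic planes are bounded by exactly those circles that separate $\Lambda$ and have a non-closed $\Gamma$-orbit.

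\subsection{Main results}
Our first theorem concerns slices of the limit set.

\begin{thm}\label{slicethm}
Every generic plane $P$ satisfies
\begin{equation*}
\dimH(\Lambda\cap\partial P)\geq\delta-(n-m).
\end{equation*}
Moreover, for each $\eps>0$ there is a finite set $\scrF\subset\scrQ$ such that $\dimH(\Lambda\cap\partial P)\geq\delta_m-\eps$ for every plane $P$ that meets $\scrC$ and lies in no $\Gamma$-translate of a member of $\scrF$.
\end{thm}

\begin{remark}
The bound is sharp, since equality holds for almost every $P\in\scrP^*$; cf.\ \cite[Lemma 2.1]{Oh}. The second statement also applies to closed planes. As a by-product, it removes the hypothesis $\delta>n-\frac32$ from Oh's lower bound, a point left open in \cite[Section 1]{Oh}.
\end{remark}

To state the result for horocycles we need some more notation. Let
\begin{equation*}
X:=\Gamma\backslash\widetilde X,\qquad \widetilde X:=\lbrace(p,P)\,:\,P\in\scrP,\ p\in P\cap\scrC\rbrace.
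\end{equation*}
The space $X$ is compact. For $Q\in\scrQ$ we define in Section \ref{heightsec} a continuous \emph{height function} $\scrY_Q:X\to[1,\infty]$. Its value at $(p,P)$ is the reciprocal of the distance, as seen from $p$, between $P$ and the nearest translate of $Q$. It is infinite exactly when $P$ lies in such a translate. For finite $\scrF\subset\scrQ$ we put $\scrY_\scrF:=\max_{Q\in\scrF}\scrY_Q$.

In the upper half-space $\RR^{n-1}\times\RR_{>0}$, let $o=(0,1)$, let $a_T$ be dilation by $T$, and let $n_t$ be translation by $t$. Put $\sfU=\lbrace n_t\,:\,t\in\RR^{m-1}\rbrace$ and $P_0=\RR^{m-1}\times\RR_{>0}$. Every non-trivial proper connected subgroup of $\sfN$ is conjugate to one of these groups $\sfU$, and the case $m=2$ is the horocycle flow. If $g\cdot o\in\scrC$, we write $\scrY_\scrF(\Gamma g):=\scrY_\scrF(g\cdot o,gP_0)$.

\begin{thm}\label{horothm}
For each $\eps>0$ there are a finite set $\scrF\subset\scrQ$ and constants $c,A>0$ such that
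\begin{equation*}
\vol\lbrace t\in\RR^{m-1}\,:\,|t|\leq T,\ gn_t\cdot o\in\scrC\rbrace\geq c\,\frac{T^{\delta_m-\eps}}{\scrY_\scrF(\Gamma ga_T)^{A}}
\end{equation*}
for all $T\geq1$ and all $g\in G$ with $g\cdot o\in\scrC$ and $g\cdot\infty\in\Lambda$.
\end{thm}

\begin{remark}
Excursions of $\Gamma ga_T$ towards finitely many closed submanifolds play the part that cuspidal excursions play in \cite{Edwards}. If $\log\scrY_Q(\Gamma ga_T)=o(\log T)$ for all $Q\in\scrQ$, then the orbit spends time at least $T^{\delta_m-o(1)}$ in the core.
\end{remark}

We also obtain a quantitative form of the density of generic planes proved in \cite{MMO1,LO}. It is an analogue, at the level of exponents, of the lower bound of Dani and Margulis \cite{DM} in the Oppenheim problem.

\begin{thm}\label{countthm}
Let $P$ be a generic plane, and let $\scrO\subset\scrP^*$ be open and non-empty. Then
\begin{equation*}
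\liminf_{R\to\infty}\frac1R\log\#\lbrace\gamma\in\Gamma\,:\,\dist(o,\gamma\cdot o)\leq R,\ \gamma P\in\scrO\rbrace\geq\delta_m.
\end{equation*}
\end{thm}

All three results come from an equidistribution theorem for individual planes. Fix a step length $\ell\geq1$. For $x=(p,P)$, let
\begin{equation*}
B(x):=\lbrace y\in P\cap\scrC\,:\,\dist(p,y)\leq\ell\rbrace,\qquad\deg(x):=\vol_P\big(B(x)\big).
\end{equation*}
The \emph{$\ell$-walk} from $x$ is the sequence $p_0=p,p_1,p_2,\ldots$ in which $p_{j+1}$ is chosen uniformly from $B(p_j,P)$. It induces a Markov chain $x_j=\Gamma(p_j,P)$ on $X$, whose law we denote by $\PP_x$. Let $\mu_X$ be the probability measure on $X$ given by the volume on the core and the rotation invariant measure on the planes through each point. Put
\begin{equation*}
d\nu_\ell:=\frac{\deg\,d\mu_X}{\int_X\deg\,d\mu_X}.
\end{equation*}
Finally, let $X_\partial\subset X$ be the closed set where $P$ lies in a hyperplane bounding $\scrC$.

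\begin{thm}\label{equithm}
There is $\ell_0$ such that the following holds for $\ell\geq\ell_0$. Let $\varphi$ be a bounded Borel function on $X$ that is continuous outside $X_\partial$, and let $\eps>0$. Then there are a finite set $\scrF\subset\scrQ$ and constants $c,C>0$ such that
\begin{equation*}
\PP_x\bigg(\Big|\frac1N\sum_{j=0}^{N-1}\varphi(x_j)-\int_X\varphi\,d\nu_\ell\Big|>\eps\bigg)\leq Ce^{-cN}
\end{equation*}
for all $x\in X$ and all positive integers $N\geq C\log\scrY_\scrF(x)$. In particular, on every generic plane, almost every trajectory equidistributes towards $\nu_\ell$.
\end{thm}

\begin{remark}
Theorems \ref{slicethm}--\ref{countthm} are lower bounds. We do not prove a matching upper bound for every plane, an asymptotic formula for integrals along $\sfU$-orbits, or a classification of $\sfU$-invariant measures. The sets $\scrF$ and the constants come from a compactness argument and are not explicit. The one deep result that we quote is Miller's classification (Theorem \ref{millerthm} below), which is at present a preprint.
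\end{remark}

\subsection{Overview of article}
Section \ref{geomsec} records the geometry of the core and defines the height functions. In Section \ref{walksec} we show that the walk escapes along its plane at a linear rate and in non-degenerate directions. It is therefore repelled by closed subspaces, as in the work of Eskin and Margulis \cite{EM} and Benoist and Quint \cite{BQ}; height functions for closed planes in infinite volume were used by Mohammadi and Oh \cite{MOiso}.

A long piece of a plane is not a F\o lner set, so a single plane gives rise only to stationary measures and not to invariant ones. The main technical result, Theorem \ref{stiffthm} in Section \ref{statsec}, says that every stationary measure nevertheless comes from an invariant measure. The theorems of \cite{BQ} do not apply, because the law of a step depends on the position. We show instead that the Furstenberg entropy vanishes, by comparing the entropy of small balls in $\scrP$ with that of their sheared images. The inequality used for this is an entropy version of the subcritical multislicing estimates of B\'enard and He \cite{BH}, and the averaging over scales follows Hochman and Shmerkin \cite{HS}. The link between Furstenberg entropy and dimension belongs to the theory of Ledrappier and Young; see \cite{LL,BRH}, and see \cite{BZ} for related rigidity results for random diffeomorphisms.

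Theorem \ref{equithm} is proved in Section \ref{equisec}. In Section \ref{degsec} we show that, for large $\ell$, the walk has entropy at least about $\delta_m\ell$ per step and speed about $\ell$. Theorems \ref{slicethm}--\ref{countthm} are deduced in Section \ref{proofsec}.

\section{The Convex Core and the Height Functions}\label{geomsec}

\subsection{Notation}
Except in the proof of Theorem \ref{horothm}, we use the hyperboloid model $\HH^n\subset\RR^{n,1}$, with $\langle p,p\rangle=-1$. For a subspace $Q$, let $V_Q$ be its linear span and $\pr_Q$ the orthogonal projection onto $V_Q$. Each $p\in\HH^n$ defines a Euclidean norm by
\begin{equation*}
|w|_p^2:=\langle w,w\rangle+2\langle w,p\rangle^2,
\end{equation*}
and $|\langle v,w\rangle|\leq|v|_p|w|_p$. If $u$ is a unit tangent vector at $p$ and $y=\exp_p(tu)=p\cosh t+u\sinh t$, then
\begin{equation}\label{normformula}
|w|_y^2=\tfrac12e^{2t}\langle w,p+u\rangle^2+\tfrac12e^{-2t}\langle w,p-u\rangle^2+|w^\perp|_p^2,
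\end{equation}
where $w^\perp$ is the component of $w$ orthogonal to $p$ and $u$. In particular,
\begin{equation}\label{normcomp}
e^{-\dist(p,y)}|w|_p\leq|w|_y\leq e^{\dist(p,y)}|w|_p.
\end{equation}

We identify unit tangent vectors at $p$ with points of $\partial\HH^n$. We write $\angle_p$ for the angle metric and $\capp_p(u,\theta)$ for its open balls. The volume of a ball of radius $r$ in $\HH^m$ is denoted by $v_r$, and $\scrC_P:=P\cap\scrC$.

\subsection{Thickness}
The complement of $\scrC$ is a union of open half-spaces, which we call \emph{holes}. The complement of $\Lambda$ is the union of the corresponding open balls at infinity. Since the core is compact, there is $r_0\in(0,\frac14]$ such that distinct holes are at distance at least $4r_0$. The next lemma is a form of the thickness used in \cite{MMO1,LO}.

\begin{lem}\label{thicklem}
There are $\kappa,c_0\in(0,1)$ such that the following hold for every subspace $Q$ of dimension at least two and every $p\in Q\cap\scrC$.
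\begin{enumerate}
\item At least half of the ball of radius $r_0$ about $p$ in $Q$ lies in $\scrC$.
\item The set $\Lambda\cap\partial Q$ is non-empty. For each $u$ in it and each $r\in(0,1]$, it contains a point $u'$ with $\kappa r\leq\angle_p(u,u')\leq r$.
\item For each $w\in V_Q$ there is $u\in\Lambda\cap\partial Q$ with $|\langle w,p+u\rangle|\geq c_0|w|_p$.
\end{enumerate}
\end{lem}

\begin{proof}
At most one hole meets the ball in \textit{(1)}, and it meets $Q$ in a half-space that omits $p$. This proves \textit{(1)}.

For \textit{(2)} we may assume that $\dim Q=2$. Seen from $p$, the holes cut out disjoint open arcs of length at most $\pi$ in the circle $\partial Q$. Such arcs cannot cover the circle. Suppose that there is no point $u'$ as claimed. Then each of the two arcs $\lbrace u'\,:\,\kappa r\leq\angle_p(u,u')\leq r\rbrace$ belongs to a single hole. The two holes are different, since an arc that contains both and omits $u$ is longer than $\pi$. By a cross-ratio computation, the half-planes over these two arcs are at distance $O(\sqrt\kappa)$. This is impossible for small $\kappa$.

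For \textit{(3)}, choose a two-dimensional subspace $\Pi\subset Q$ through $p$ with $w\in V_\Pi$. By \textit{(2)} with $r=1$ and $r=\kappa/2$, there are three points of $\Lambda\cap\partial\Pi$ at mutual angles at least $\kappa^2/2$. The corresponding vectors $p+u$ form a basis of $V_\Pi$ with determinant bounded away from zero, and \textit{(3)} follows.
\end{proof}

We put $v_*:=\frac12v_{r_0}$. By \textit{(1)}, we have $v_*\leq\deg\leq v_\ell$ on $X$.

\subsection{The height functions}\label{heightsec}
For $x=(p,P)\in\widetilde X$ and $Q\in\scrQ$, define
\begin{equation*}
\Delta(x,Q):=\max\lbrace|\pr_Pe|_p\,:\,e\in V_Q^\perp,\ \langle e,e\rangle=1\rbrace.
\end{equation*}
This vanishes if and only if $P\subset Q$. The height function of $Q$ is
\begin{equation*}
\scrY_Q(x):=\max\Big\lbrace1,\ \sup_{\gamma\in\Gamma}\Delta(x,\gamma Q)^{-1}\Big\rbrace.
\end{equation*}

\begin{prop}\label{heightprop}
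Let $Q\in\scrQ$.
\begin{enumerate}
\item There is $J_Q$ such that, for every $x$, at most $J_Q$ translates $Q'$ of $Q$ satisfy $\Delta(x,Q')\leq1$.
\item The function $\scrY_Q:X\to[1,\infty]$ is continuous. It is infinite at $(p,P)$ if and only if $P$ lies in a translate of $Q$.
\item $\scrY_Q(y,P)\leq e^{\dist(p,y)}\scrY_Q(p,P)$ for all $p,y\in\scrC_P$.
\end{enumerate}
Furthermore, $\scrQ$ is countable.
\end{prop}

\begin{proof}
We have $\Delta(x,Q')\geq\max_e|\langle e,p\rangle|=\sinh\dist(p,Q')$. Hence \textit{(1)} and \textit{(2)} follow from local finiteness and the compactness of the core. Part \textit{(3)} follows from \eqref{normcomp}.

Local finiteness also shows that the stabilizer of $Q$ in $\Gamma$ acts cocompactly on $Q\cap\scrC$. It is therefore finitely generated, with limit set $\Lambda\cap\partial Q$. By Lemma \ref{thicklem} \textit{(3)}, this set spans $V_Q$. Thus $Q$ is determined by one of the countably many finitely generated subgroups of $\Gamma$.
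\end{proof}

\section{The Random Walk on a Plane}\label{walksec}

Let $\sfT$ denote the Markov operator of the $\ell$-walk, on $X$ or on a single set $\scrC_P$. On $\scrC_P$ it is self-adjoint with respect to $\deg\cdot\vol_P$. If $\Gamma(p,P)\notin X_\partial$, then $P\cap\partial\scrC$ has volume zero in $P$. By dominated convergence, $\deg$ and $\sfT\varphi$ are therefore continuous outside $X_\partial$ for every $\varphi\in C(X)$.

We write $D_j:=\dist(p_0,p_j)$, and we let $u_j$ be the direction of $p_j$ at $p_0$. In Sections \ref{walksec}--\ref{equisec}, constants may depend on $\Gamma$, $m$ and $\ell$, but never on the starting point.

\subsection{Linear escape}

\begin{lem}\label{gaplem}
There is $\ell_0\geq4$ such that for each $\ell\geq\ell_0$ there is $\rho<1$ with $\|\sfT\|\leq\rho$ on $L^2(\scrC_P,\deg\cdot\vol_P)$, for all planes $P$ meeting $\scrC$.
\end{lem}

\begin{proof}
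Fix $y_0\in\scrC_P$. For constants $C_1$ and $R$ to be chosen, let $E$ be the set of pairs $(y,z)\in\scrC_P^2$ with
\begin{equation*}
|\dist(y,z)-R|\leq1,\qquad\dist(y_0,z)\geq\dist(y_0,y)+\dist(y,z)-C_1.
\end{equation*}
For fixed $z$, the admissible $y$ lie within bounded distance of a piece of $[y_0,z]$ of bounded length. They thus have volume at most $V$, where $V$ depends on $C_1$ but not on $R$.

Now fix $y$. By Lemma \ref{thicklem} \textit{(2)}, some $u\in\Lambda\cap\partial P$ makes an angle at least $\kappa/2$ at $y$ with the direction of $y_0$. Apply the same statement with $r=\frac12(\kappa/2)^i$ for $1\leq i\leq J$. This gives $J$ points of $\Lambda\cap\partial P$ within angle $\kappa/4$ of $u$, whose mutual angles are bounded below in terms of $J$. Let $z_i\in\scrC_P$ be the points at distance $R$ from $y$ in these directions.

If $C_1$ is large in terms of $\kappa$, the law of cosines shows that $(y,z)\in E$ for all $z\in\scrC_P$ within $r_0$ of some $z_i$. Choose $J\geq4V/v_*$, and then choose $R\geq3$ so large that the $z_i$ are at mutual distance more than $1$. Then the admissible $z$ have volume at least $4V$.

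Put $\ell_0=R+1$. For $\ell\geq\ell_0$ and real $f$, the inequality $(a-b)^2\geq\frac12a^2-b^2$ gives
\begin{equation*}
2\langle f-\sfT f,f\rangle\geq\iint_E\big(f(y)-f(z)\big)^2\,dy\,dz\geq V\int_{\scrC_P}f^2\geq\frac V{v_\ell}\|f\|^2.
\end{equation*}
Since $|\langle\sfT f,f\rangle|\leq\langle\sfT|f|,|f|\rangle$, the lemma follows.
\end{proof}

From now on $\ell\geq\ell_0$. By Lemma \ref{gaplem} and Cauchy--Schwarz, $\PP_x(p_j\in K)\ll\rho^j\vol_P(K)^{1/2}$ for $j\geq1$ and Borel sets $K\subset P$. Since $v_r\ll e^{(m-1)r}$, there is $c_1>0$ such that
\begin{equation}\label{escape}
\PP_x\big(\dist(y,p_j)\leq c_1j\big)\ll e^{-c_1j}\qquad\forall\,y\in P,\ j\geq0.
\end{equation}

The next lemma is the usual argument for solving the Dirichlet problem at infinity; cf.\ \cite{Ancona}.

\begin{lem}\label{halflem}
For each $\eps>0$ there is $L$ such that the following holds. If $x=(p,P)$ and $\scrH\subset P$ is a closed half-space at distance at least $L$ from $p$, then the walk from $x$ ever enters $\scrH$ with probability at most $\eps$.
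\end{lem}

\begin{proof}
Let $y$ be the point of $\scrH$ nearest to $p$. To enter $\scrH$, the walk must turn through an angle of at least $\pi/2$ as seen from $y$. The step from $p_j$ turns through an angle $O(e^{-\dist(y,p_j)})$. By Markov's inequality and \eqref{escape}, the probability is therefore
\begin{equation*}
\ll\sum_{j\geq0}\EE_x\,e^{-\dist(y,p_j)}\ll\sum_{j\geq0}\min\lbrace e^{j\ell-L},e^{-c_1j}\rbrace.
\end{equation*}
This tends to zero as $L\to\infty$.
\end{proof}

\subsection{Non-degeneracy}

\begin{prop}\label{nondegprop}
For each $\eps>0$ there are $\tau\in(0,1)$ and $N_0$ such that the following holds. For all $x=(p,P)$, $w\in V_P$ and $N\geq N_0$, with probability at least $1-\eps$ we have
\begin{equation*}
|w|_{p_N}\geq\tau e^{c_1N}|w|_p\qquad\text{and}\qquad|\langle w,p+u_N\rangle|\geq\tau|w|_p.
\end{equation*}
\end{prop}

\begin{proof}
We may assume that $w\neq0$. Let $\theta\in(0,\frac14)$ be small, and call $y\in\scrC_P$ \emph{good} if $\langle w,w\rangle\leq\theta|w|_y^2$.

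Suppose that $y$ is good. After scaling $w$, we have $w=ay+b$ with $b\perp y$, $a\geq0$ and $a^2+|b|^2=1$. Then $|b|^2-a^2\leq\theta$, so $a\geq\frac12$ and $|b|\leq a+\theta$. For $z=\exp_y(ru)\in P$ we have
\begin{equation*}
\langle w,z\rangle/\cosh r=-a+\langle b,u\rangle\tanh r.
\end{equation*}
Thus $|\langle w,z\rangle|\leq\theta\cosh r$ implies that $b\neq0$ and
\begin{equation*}
\langle b/|b|,u\rangle\tanh r\geq\frac{a-\theta}{a+\theta}\geq1-4\theta.
\end{equation*}
This confines $z$ to a half-space at distance $\operatorname{artanh}(1-4\theta)$ from $y$. By Lemma \ref{halflem} we can fix $\theta$ so that, with probability at least $1-\eps/3$, a walk started at a good point $y$ satisfies
\begin{equation}\label{goodstart}
|\langle w,p_j\rangle|\geq\theta|w|_y\cosh\dist(y,p_j)\qquad\forall\,j\geq0.
\end{equation}

Next let $y\in\scrC_P$ be arbitrary, and choose $u$ at $y$ by Lemma \ref{thicklem} \textit{(3)}. The ray $\exp_y(ru)$ lies in $\scrC_P$. By \eqref{normformula}, we have $|w|_z\gg e^r|w|_y$ for all $z$ within $r_0$ of $\exp_y(ru)$. Since $\langle w,w\rangle\leq|w|_y^2$, all these points of $\scrC_P$ are good for a suitable integer $r=r(\theta)$. The walk reaches one of them in $r$ steps with probability at least $(v_*/v_\ell)^r$, by following the ray. Hence there is $N_1$ such that, from any starting point, the walk visits a good point by time $N_1$ with probability at least $1-\eps/3$.

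Apply \eqref{goodstart} from the first such visit, and put $2\tau:=\theta e^{-2N_1\ell}$. Together with \eqref{normcomp} and \eqref{escape}, this shows that for large $N$, with probability at least $1-\eps$,
\begin{equation*}
|\langle w,p_N\rangle|\geq2\tau|w|_p\cosh D_N\qquad\text{and}\qquad D_N\geq c_1N.
\end{equation*}
The first claim follows because $|w|_{p_N}\geq|\langle w,p_N\rangle|$. The second follows for large $N$ because $p_N/\cosh D_N=p+u_N\tanh D_N$.
\end{proof}

\subsection{Drift of the height functions}
Put $F_Q:=\log\scrY_Q$. By Proposition \ref{heightprop} \textit{(3)}, one step of the walk changes $F_Q$ by at most $\ell$ wherever $F_Q$ is finite.

\begin{lem}\label{driftlem}
For each $Q\in\scrQ$ there are positive integers $N_Q$ and $T_Q$ such that $\sfT^{N_Q}F_Q(x)\leq F_Q(x)-1$ whenever $T_Q\leq F_Q(x)<\infty$.
\end{lem}

\begin{proof}
Choose $\eps$ with $J_Q\eps\leq\min\lbrace\frac12,\frac{c_1}{4\ell}\rbrace$, and take $\tau$ and $N\geq N_0$ as in Proposition \ref{nondegprop}. A translate $Q'$ with $\Delta(x,Q')>1$ satisfies $\Delta((p_N,P),Q')\geq e^{-N\ell}$. For each of the at most $J_Q$ other translates, apply Proposition \ref{nondegprop} to a vector $w=\pr_Pe$ that realizes $\Delta(x,Q')$. With probability at least $1-J_Q\eps$ we obtain
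\begin{equation*}
F_Q(x_N)\leq\max\lbrace N\ell,\ F_Q(x)-c_1N+\log(1/\tau)\rbrace.
\end{equation*}
In any case $F_Q(x_N)\leq F_Q(x)+N\ell$. Suppose that $c_1N\geq\log(1/\tau)$ and $F_Q(x)\geq N\ell+c_1N$. Then
\begin{equation*}
\sfT^NF_Q(x)-F_Q(x)\leq-\tfrac12\big(c_1N-\log(1/\tau)\big)+\tfrac14c_1N,
\end{equation*}
which is at most $-1$ for large $N$.
\end{proof}

\section{Stationary Measures}\label{statsec}

\subsection{An entropy inequality}
We write $H$ for Shannon entropy. If $Z$ is a random vector in a Euclidean space, $[Z]_s$ denotes the cell containing $Z$ in the dyadic grid of mesh $2^{-s}$, formed with respect to some orthonormal basis. Suppose that each of two discrete random variables determines the other up to $C$ possibilities. Then replacing one by the other changes any entropy or conditional entropy by at most $\log C$. We use this without comment. In particular, the choice of basis matters only up to $O(1)$.

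Let $P$ be a plane and $Z$ a bounded random vector in $V_P^q$. For $y\in P$, give $V_P^q$ the Euclidean norm induced by $|\cdot|_y$, and let $H_y(s)$ be the entropy of $[Z]_s$ for this norm. By \eqref{normcomp},
\begin{equation}\label{entlip}
|H_y(s)-H_z(s)|\ll1+\dist(y,z).
\end{equation}

\begin{lem}\label{entlem}
Let $p\in P$, and let $u$ be a random unit vector tangent to $P$ at $p$ such that
\begin{equation*}
\PP\big(|\langle w,p+u\rangle|<\tau|w|_p\big)\leq\eps\qquad\forall\,w\in V_P.
\end{equation*}
Let $s$ and $J\geq1$ be integers, and put $y(u):=\exp_p((J\log2)u)$. Then
\begin{equation*}
\EE_u\,H_{y(u)}(s)\geq H_p(s)+\frac{H_p(s+J)-2H_p(s)+H_p(s-J)}{m+1}-O(\eps J)-O_\tau(1).
\end{equation*}
The implied constants do not depend on $Z$, $s$ or $J$.
\end{lem}

\begin{proof}
All grids in this proof refer to $|\cdot|_p$. Let $\pi_1^u:V_P^q\to\RR^q$ apply $\langle\cdot,p+u\rangle$ to each component, and let $\pi_2^u$ reduce each component modulo $\RR(p+u)$. By \eqref{normformula},
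\begin{equation*}
|w|_{y(u)}\asymp2^J|\pi_1^uw|+|\pi_2^uw|+2^{-J}|w|_p\qquad\forall\,w\in V_P^q.
\end{equation*}
So, up to $O(1)$, $H_{y(u)}(s)$ is the joint entropy of $[Z]_{s-J}$, $[\pi_2^uZ]_s$ and $[\pi_1^uZ]_{s+J}$. The cell $[Z]_s$ determines the first two of these up to $O(1)$ possibilities. The chain rule therefore gives
\begin{equation}\label{chain}
H_{y(u)}(s)\geq H_p(s-J)+H\big([\pi_2^uZ]_s\,\big|\,[Z]_{s-J}\big)+H\big([\pi_1^uZ]_{s+J}\,\big|\,[Z]_s\big)-O(1).
\end{equation}

Let $u^0,\ldots,u^m$ be independent copies of $u$. For each $i$, apply the hypothesis to a non-zero $w$ orthogonal to $p+u^0,\ldots,p+u^{i-1}$. We find that, with probability at least $1-(m+1)\eps$, each $p+u^i$ is at distance at least $\tau$ from the span of its predecessors. These vectors then form a basis of $V_P$ whose distortion is bounded in terms of $\tau$.

On this event the values $\pi_1^{u^i}Z$ determine $Z$. Subadditivity of entropy gives
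\begin{equation*}
\sum_{i=0}^mH\big([\pi_1^{u^i}Z]_{s+J}\,\big|\,[Z]_s\big)\geq H_p(s+J)-H_p(s)-O_\tau(1).
\end{equation*}
The map $\pi_2^{u^i}$ forgets the $i$th coordinate in this basis. Han's inequality \cite{Han} says that the entropies of the $m+1$ subtuples of length $m$ of an $(m+1)$-tuple add up to at least $m$ times the entropy of the tuple. Its conditional form gives
\begin{equation*}
\sum_{i=0}^mH\big([\pi_2^{u^i}Z]_s\,\big|\,[Z]_{s-J}\big)\geq m\big(H_p(s)-H_p(s-J)\big)-O_\tau(1).
\end{equation*}
Off the event, both left-hand sides are non-negative, and both entropy differences on the right are $O(J)$. Taking expectations, dividing by $m+1$ and substituting into \eqref{chain} proves the lemma.
\end{proof}

\subsection{Stiffness}
For a measure $\nu$ on $X$, let $\widetilde\nu$ be its $\Gamma$-invariant lift to $\widetilde X$. We now come to the main technical result.

\begin{thm}\label{stiffthm}
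Let $\nu$ be a $\sfT$-stationary probability measure on $X$. Then there is a $\Gamma$-invariant measure $\varrho$ on the set of planes meeting $\scrC$ such that
\begin{equation}\label{stiffeq}
d\widetilde\nu(p,P)=\deg(p,P)\,d\vol_P(p)\,d\varrho(P).
\end{equation}
\end{thm}

\begin{proof}
By ergodic decomposition we may assume that $\nu$ is ergodic. Let $K\subset\scrC$ be a bounded Borel set that meets each $\Gamma$-orbit in $\scrC$ exactly once, and fix $y_0\in K$. Choose $(p_0,P)$ with law $\widetilde\nu|_{\lbrace p\in K\rbrace}$, and run the walk. Define $\gamma_j\in\Gamma$ by $p_j\in\gamma_jK$, and put $P_j:=\gamma_j^{-1}P$. Each $\gamma_j$ takes finitely many values. By stationarity, each $P_j$ has the same law $\lambda$ as $P$, and $\lambda$ has compact support.

\medskip
\emph{Step 1: the Furstenberg entropy.} Let $\varrho_0:=\sum_\gamma c_\gamma\gamma_*\lambda$, with summable $c_\gamma>0$. Disintegrate $\widetilde\nu=\int\nu_P\,d\varrho_0(P)$. For almost every $P$, the measure $\nu_P$ is a non-zero stationary Radon measure on $\scrC_P$. Hence
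\begin{equation*}
\nu_P=h_P\deg\cdot\vol_P,\qquad\text{where } \sfT h_P=h_P\text{ everywhere on }\scrC_P.
\end{equation*}

If $y,z\in\scrC_P$ are at distance at most $\frac32\ell$, then the two-step transition density from $y$ to $z$ is at least $v_*/v_\ell^2$, since the walk may pass within $r_0$ of their midpoint. It follows that $h_P(y')\ll h_P(y)$ when $\dist(y,y')\leq\ell/2$. So $h_P$ is positive, and $\log h_P$ changes by $O(1)$ in one step.

By $\Gamma$-invariance of $\widetilde\nu$, the measure $\nu_{\gamma P}$ is a constant multiple of $\gamma_*\nu_P$. The ratios $h_P(y)/h_P(z)$ are therefore $\Gamma$-invariant. Thus, by stationarity,
\begin{equation*}
f:=\EE\log\frac{h_P(p_0)}{h_P(p_1)}\qquad\text{satisfies}\qquad\EE\log\frac{h_P(p_0)}{h_P(p_N)}=Nf\quad\forall\,N\geq1.
\end{equation*}
Since $\sfT h_P=h_P$, Jensen's inequality gives $f\geq0$, with equality only if $h_P(p_1)=h_P(p_0)$ almost surely. In that case $h_P$ is constant for almost every $P$, because $\scrC_P$ is convex. Then \eqref{stiffeq} holds with $d\varrho=h_P\,d\varrho_0$, and $\varrho$ is $\Gamma$-invariant because $\widetilde\nu$ is. It remains to prove that $f\leq0$.

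\medskip
\emph{Step 2: $f$ as a difference of entropies.} Put $g_\gamma(P):=\nu_P(\gamma K)$, so that $\gamma_*\lambda=g_\gamma\varrho_0$. Fix $N$, and let $\pi(\gamma|P)$ be the conditional probability that $\gamma_N=\gamma$ given $P$. The conditional probability that $\gamma_N=\gamma$ given $P_N$, evaluated at $P_N=\gamma^{-1}P$, is $\pi(\gamma|P)g_e(P)/g_\gamma(P)$. Hence
\begin{equation*}
H(\gamma_N|P_N)-H(\gamma_N|P)=\EE\log\frac{g_{\gamma_N}(P)}{g_e(P)},
\end{equation*}
and the integrand is integrable.

For $y\in\gamma K$, put $\Psi(y,P):=\log(g_\gamma(P)/h_P(y))$. This is $\Gamma$-invariant and finite almost everywhere. The integrand above equals
\begin{equation*}
\log\big(h_P(p_N)/h_P(p_0)\big)+\Psi(x_N)-\Psi(x_0).
\end{equation*}
So $\Psi(x_N)-\Psi(x_0)$ is integrable. It has mean zero, as one sees by truncating $\Psi$ and using that $x_0$ and $x_N$ have the same law. We conclude that
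\begin{equation}\label{fent}
H(\gamma_N|P_N)-H(\gamma_N|P)=-Nf.
\end{equation}

\medskip
\emph{Step 3: partitions.} For $y\in\HH^n$, define a metric on $\scrP$ by $d_y(P,P'):=\|\pr_P-\pr_{P'}\|_y$, using the operator norm for $|\cdot|_y$. Then $d_{\gamma y}(\gamma P,\gamma P')=d_y(P,P')$, and $d_z\leq e^{2\dist(y,z)}d_y$.

Let $\scrD_s$ be the partition of $\scrP$ obtained by pulling back the dyadic grid of mesh $2^{-s}$ under $P\mapsto\pr_P$. These partitions are nested. The cells have $d_{y_0}$-diameter $O(2^{-s})$, and each $d_{y_0}$-ball of radius $2^{-s}$ meets $O(1)$ cells. Put
\begin{equation*}
\phi(s):=H(\scrD_s(P))=H(\scrD_s(P_N)).
\end{equation*}
The increments of $\phi$ are bounded. By the chain rule, martingale convergence and \eqref{fent},
\begin{align}\label{Deltas}
I_s&:=H(\scrD_s(P_N)|\gamma_N)-H(\scrD_s(P)|\gamma_N)\\
\notag&\phantom{:}=H(\gamma_N|\scrD_s(P_N))-H(\gamma_N|\scrD_s(P))\longrightarrow-Nf\qquad(s\to\infty).
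\end{align}

\medskip
\emph{Step 4: a lower bound for $I_s$.} Fix $\eps>0$. Since $\nu$ is ergodic, Kingman's theorem shows that $D_N/N$ converges in $L^1$ to a constant $\beta$. We have $c_1\leq\beta\leq\ell$ by \eqref{escape}. Put $J:=\lfloor\beta N/\log2\rfloor$. Take $N$ so large that $J\geq1$, that Proposition \ref{nondegprop} applies with this $\eps$, and that
\begin{equation}\label{speedconc}
\EE|D_N-J\log2|\leq\eps N.
\end{equation}
For the rest of this step, implied constants are independent of $N$ and $s$, and $o(1)$ refers to $s\to\infty$ with $N$ fixed.

Choose an integer $L\geq J$ with $2^L\geq e^{2(N\ell+2\diam K)}$, and put $A:=\scrD_{s-L}(P)$. Given $\gamma_N$, the cell $\scrD_s(P_N)$ determines $A$ up to $O(1)$ possibilities, while $\scrD_s(P)$ determines $A$. Also $H(\scrD_s(P)|\gamma_N,A)\leq H(\scrD_s(P)|A)$. Hence
\begin{equation}\label{localize}
I_s\geq H(\scrD_s(\gamma_N^{-1}P)|\gamma_N,A)-\big(\phi(s)-\phi(s-L)\big)-O(1).
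\end{equation}

Let $(P',p_0',p_N',\gamma_N')$ be a copy of $(P,p_0,p_N,\gamma_N)$ that is conditionally independent of it given $A$. By martingale convergence, the laws of $(P,\gamma_N)$ and $(P,\gamma_N')$ differ by $o(1)$ in total variation. Given $A$, the pair $(\gamma_N,\scrD_s(\gamma_N^{-1}P))$ has a number of possible values that is bounded independently of $s$. Entropy is uniformly continuous on such distributions. Writing $\lambda_A$ for the conditional law of $P$ given $A$, we obtain
\begin{equation}\label{decouple}
H(\scrD_s(\gamma_N^{-1}P)|\gamma_N,A)=\EE\,H(\lambda_A,\gamma_N'\scrD_s)+o(1).
\end{equation}

Now fix $A$, $P'$ and $p:=p_0'$. Let $e_1,\ldots,e_q$ be an orthonormal basis of $V_{P'}^\perp$. The map
\begin{equation*}
Z(P''):=(\pr_{P'}\pr_{P''}e_i)_{i=1}^q\in V_{P'}^q
\end{equation*}
is a chart of $\scrP$ near $P'$. For $y\in P'$, its derivative at $P'$ identifies $d_y$ with $|\cdot|_y$ up to a bounded factor. The bound is uniform because $G$ is transitive on pairs $y\in P'$. The diameter of $A$ tends to zero as $s\to\infty$. So for large $s$ we have
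\begin{equation*}
d_y(P'',P''')\asymp|Z(P'')-Z(P''')|_y
\end{equation*}
for all $P'',P'''\in A$ and all $y\in P'$ within $N\ell$ of $p$.

Give $Z$ the law induced by $\lambda_A$. We have $p,y_0\in K$ and $p_N',\gamma_N'y_0\in\gamma_N'K$. Therefore
\begin{gather*}
H(\lambda_A,\gamma_N'\scrD_s)=H_{p_N'}(s)+O(1),\\
H(\lambda_A,\scrD_{s'})=H_p(s')+O(1)\qquad\text{for } s'\in\lbrace s-J,s,s+J\rbrace.
\end{gather*}
By Proposition \ref{nondegprop}, the direction $u$ of $p_N'$ at $p$ satisfies the hypothesis of Lemma \ref{entlem}. By \eqref{entlip} and \eqref{speedconc}, replacing $p_N'$ by $y(u)$ costs $O(1+\eps N)$ on average.

We apply Lemma \ref{entlem} and average over $A$, $P'$ and $p$, using $\EE\,H(\lambda_A,\scrD_{s'})=\phi(s')-\phi(s-L)$. Combining the result with \eqref{localize} and \eqref{decouple} gives, for all large $s$,
\begin{equation}\label{keybound}
I_s\geq\frac{\phi(s+J)-2\phi(s)+\phi(s-J)}{m+1}-O(\eps N)-O_\eps(1).
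\end{equation}

\medskip
\emph{Step 5: conclusion.} The sequence $\phi(s+J)-\phi(s)$ is bounded. The second differences in \eqref{keybound} thus telescope, and their Ces\`aro means tend to zero. By \eqref{Deltas}, we get $Nf\leq O(\eps N)+O_\eps(1)$. Letting $N\to\infty$ and then $\eps\to0$ gives $f\leq0$.
\end{proof}

\subsection{Classification}
For $m\leq r\leq n$, let $W_r\cong\SO_0(r,1)$ be the standard subgroups of $G$, with $W_m$ preserving $P_0$. The normalizer $N_G(W_r)$ is the stabilizer of an $r$-dimensional subspace $Q_r\supset P_0$, and $N_G(W_r)/W_r$ is compact. Put $\mathrm F^*:=\lbrace\Gamma g\,:\,gP_0\in\scrP^*\rbrace$.

\begin{thm}[{Miller \cite[Theorem 1.4]{Miller}}]\label{millerthm}
Every non-zero $W_m$-invariant ergodic Radon measure on $\mathrm F^*$ is a multiple of the restriction to $\mathrm F^*$ of the Haar measure on a closed orbit $\Gamma gL$. Here $L\geq W_m$ is a closed subgroup of $G$, and $W_r\leq k_0Lk_0^{-1}\leq N_G(W_r)$ for some $r$ with $m\leq r\leq n$ and some $k_0$ centralizing $W_m$.
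\end{thm}

\begin{prop}\label{uniqueprop}
Let $\nu$ be a $\sfT$-stationary probability measure on $X$ such that $\nu\lbrace\scrY_Q=\infty\rbrace=0$ for all $Q\in\scrQ$. Then $\nu=\nu_\ell$.
\end{prop}

\begin{proof}
Let $\varrho$ be as in Theorem \ref{stiffthm}. Since $\scrQ$ is countable, $\varrho$ is carried by generic planes. These belong to $\scrP^*$, because a plane that meets $\scrC$ but not its interior lies in a bounding hyperplane. By \eqref{stiffeq} and Lemma \ref{thicklem} \textit{(1)}, the planes meeting a given compact subset of $\scrC$ have finite $\varrho$-measure. So $\varrho$ is a Radon measure on $\scrP^*$.

Lift $\varrho$ to $G/W_m$ using the Haar measure on the compact fibres. By duality we obtain a $W_m$-invariant Radon measure on $\mathrm F^*$, whose ergodic components are described by Theorem \ref{millerthm}.

Suppose that a component has $r<n$. Then the planes of its frames lie in translates of $Q:=gk_0^{-1}Q_r$. The group $L$ is cocompact in the stabilizer of $k_0^{-1}Q_r$, so the orbit $\Gamma Q$ is closed in the space of subspaces. Being countable, it is discrete, and thus $Q\in\scrQ$. Hence almost every component has $r=n$, and $\varrho$ is the restriction to $\scrP^*$ of a $G$-invariant measure. For such $\varrho$, the measure $d\vol_P(p)\,d\varrho(P)$ on $\widetilde X$ is a multiple of $\widetilde\mu_X$. Therefore $\nu=\nu_\ell$.
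\end{proof}

\section{Proof of Theorem \ref{equithm}}\label{equisec}

Let $Q^1,Q^2,\ldots$ be an enumeration of $\scrQ$, and let $\varphi_1,\varphi_2,\ldots$ be dense in $C(X)$. Put $V_{Q,T}:=\max\lbrace F_Q-T,0\rbrace$. Consider a trajectory with $F_{Q^a}(x_0)<\infty$ for all $a\leq i$. We call it \emph{$(i,N)$-regular} if
\begin{equation*}
\bigg|\sum_{j<N}\big(\varphi_a(x_{j+1})-\sfT\varphi_a(x_j)\big)\bigg|\leq\frac Ni,\qquad\bigg|\sum_{j<N}\big(V_{Q,T}(x_{j+N_Q})-\sfT^{N_Q}V_{Q,T}(x_j)\big)\bigg|\leq\frac Ni
\end{equation*}
for all positive integers $a,T\leq i$, with $Q=Q^a$. The first sum is a martingale with bounded increments, and the second is a sum of $N_Q$ such martingales. By Azuma's inequality, a trajectory fails to be $(i,N)$-regular with probability at most $C_ie^{-c_iN}$, uniformly in $x_0$.

It therefore suffices to find $i$ with the following property: if
\begin{equation}\label{Ncond}
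N\geq i\Big(1+\max_{a\leq i}F_{Q^a}(x_0)\Big),
\end{equation}
then along every $(i,N)$-regular trajectory the average of $\varphi$ up to time $N$ is within $\eps$ of $\int\varphi\,d\nu_\ell$.

Suppose that there is no such $i$. For each $i$, choose $N_i$ satisfying \eqref{Ncond} and an $(i,N_i)$-regular trajectory for which the conclusion fails. Let $\nu^i$ be its empirical measure up to time $N_i$. Pass to a subsequence along which $\nu^i$ converges weakly to a probability measure $\nu$.

Fix $Q\in\scrQ$ and an integer $T\geq T_Q$, and put $b:=N_Q\ell$. By Lemma \ref{driftlem}, the function $\sfT^{N_Q}V_{Q,T}-V_{Q,T}$ is at most $-1$ where $T+b\leq F_Q<\infty$. It vanishes where $F_Q\leq T-b$, and it is at most $b$ in between. On the other hand, by \eqref{Ncond},
\begin{equation*}
\sum_{j<N_i}\big(V_{Q,T}(x_{j+N_Q})-V_{Q,T}(x_j)\big)\geq-N_Q\big(F_Q(x_0)+b\big)=-o(N_i).
\end{equation*}
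Regularity now gives
\begin{equation*}
\nu^i\lbrace F_Q\geq T+b\rbrace\leq b\,\nu^i\lbrace|F_Q-T|<b\rbrace+o(1).
\end{equation*}
Add this inequality over $J$ values of $T$ that are at least $2b$ apart, and let $T^*$ be the largest of them. The sets on the right are disjoint, so $\nu^i\lbrace F_Q>T^*+b\rbrace\leq b/J+o(1)$. This set is open, and hence $\nu\lbrace F_Q=\infty\rbrace\leq b/J$. Since $J$ is arbitrary, $\nu\lbrace\scrY_Q=\infty\rbrace=0$.

In particular, $\nu(X_\partial)=0$. Thus $\int\psi\,d\nu^i\to\int\psi\,d\nu$ for every bounded Borel function $\psi$ that is continuous outside $X_\partial$. Taking $\psi=\varphi_a-\sfT\varphi_a$ and using regularity, we see that $\nu$ is stationary. By Proposition \ref{uniqueprop}, $\nu=\nu_\ell$. Taking $\psi=\varphi$ now contradicts the choice of the trajectories.

The last assertion of the theorem follows from the Borel--Cantelli lemma. \qed

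\section{The Degree and the Speed of the Walk}\label{degsec}

In this section $\ell$ varies, so we write $\deg_\ell$, and implied constants depend only on $\Gamma$ and $m$. Let $x=(p,P)$ and $\zeta\in\partial P$. Let $b_\zeta$ be the Busemann function of $\zeta$ that vanishes at $p$ and decreases towards $\zeta$. If $y=\exp_p(ru)$ and $\alpha=\angle_p(u,\zeta)$, then
\begin{equation}\label{busemann}
e^{b_\zeta(y)}=e^r\sin^2(\alpha/2)+e^{-r}\cos^2(\alpha/2).
\end{equation}
We define
\begin{equation*}
S_\ell(x):=\min_{\zeta\in\partial P}\frac1{\deg_\ell(x)}\int_{B(x)}b_\zeta\,d\vol_P.
\end{equation*}
This function is bounded, and it is continuous outside $X_\partial$.

If $\zeta$ is the direction of $p_0$ at $p_j$, and $b_\zeta$ is normalized at $p_j$, then $\dist(p_0,y)-D_j\geq b_\zeta(y)$ for all $y\in P$. Hence
\begin{equation}\label{speeddrift}
\EE_x\big(D_{j+1}-D_j\,\big|\,p_0,\ldots,p_j\big)\geq S_\ell(x_j).
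\end{equation}

\begin{prop}\label{degprop}
Let $\eps>0$. For all sufficiently large $\ell$,
\begin{equation*}
\int_X\log\deg_\ell\,d\nu_\ell>(\delta_m-\eps)\ell\qquad\text{and}\qquad\int_XS_\ell\,d\nu_\ell>(1-\eps)\ell.
\end{equation*}
\end{prop}

\begin{proof}
Fix $p\in\scrC$, and let $\sigma$ be the rotation invariant probability measure on the unit sphere at $p$. The sets $\Sigma_r:=\lbrace u\,:\,\exp_p(ru)\in\scrC\rbrace$ decrease with $r$.

We use two estimates of Sullivan \cite{Sullivan}, both uniform in $p$. First, $\vol\lbrace y\in\scrC\,:\,\dist(p,y)\leq r\rbrace\gg e^{\delta r}$ for $r\geq1$. Second, $\Lambda$ carries a measure that gives mass $\asymp\theta^\delta$ to each cap of radius $\theta\leq\pi$ centred on $\Lambda$. If $u\in\Sigma_r$, then the closed half-space orthogonal to the ray at $\exp_p(ru)$, on the side away from $p$, has a point of $\Lambda$ at infinity. So $u$ is within $O(e^{-r})$ of $\Lambda$. A covering argument now gives
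\begin{equation}\label{capbound}
\sigma\big(\Sigma_r\cap\capp_p(u,\theta)\big)\ll\theta^\delta e^{-(n-1-\delta)r}\qquad\forall\,u,\ \theta>0,\ r\geq0.
\end{equation}

In polar coordinates, the average of $\deg_\ell(p,P)$ over the planes through $p$ is a constant multiple of $\int_0^\ell\sigma(\Sigma_r)\sinh^{m-1}r\,dr$. We bound this from above by \eqref{capbound}. We bound it from below by the volume estimate, using $\sinh^{m-1}r\geq e^{-q\ell}\sinh^{n-1}r$. This gives
\begin{equation}\label{meandeg}
\int_X\deg_\ell\,d\mu_X\asymp e^{\delta_m\ell}\qquad\forall\,\ell\geq1.
\end{equation}
We now use the convexity of $t\log t$, as in the Moore bound for irregular graphs \cite{AHL}:
\begin{equation*}
\int_X\log\deg_\ell\,d\nu_\ell=\frac{\int\deg_\ell\log\deg_\ell\,d\mu_X}{\int\deg_\ell\,d\mu_X}\geq\log\int_X\deg_\ell\,d\mu_X\geq\delta_m\ell-O(1).
\end{equation*}
This proves the first claim.

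For the second, fix $R\geq1$ and $\theta\in(0,\frac14)$, and let $\ell\geq R+1$. By \eqref{busemann}, $b_\zeta(y)\geq\ell-R+2\log\sin(\theta/2)$ if $r\geq\ell-R$ and $\alpha\geq\theta$. Also $b_\zeta\geq-\ell$ on all of $B(x)$. Therefore
\begin{equation}\label{Sbound}
\ell-S_\ell\leq R-2\log\sin(\theta/2)+2\ell\,\frac{\deg_{\ell-R}+v_\ell M}{\deg_\ell}.
\end{equation}
Here
\begin{equation*}
M(x):=\sup_{\zeta\in\partial P}\sigma_P\big(\Sigma_{\ell-R}\cap\capp_p(\zeta,\theta)\big),
\end{equation*}
and $\sigma_P$ is the uniform probability measure on the directions of $P$ at $p$.

We estimate $M$ by the energy method of the projection theorems \cite{Mattila}. The square $M^2$ is at most the $\sigma_P\times\sigma_P$-measure of the pairs in $\Sigma_{\ell-R}$ at angle less than $2\theta$. The average of $\sigma_P\times\sigma_P$ over the planes through $p$ is rotation invariant, and the angle $\alpha$ has density proportional to $\sin^{m-2}\alpha$ under it. This average thus has density proportional to $\sin^{-q}\alpha$ with respect to $\sigma\times\sigma$. Summing \eqref{capbound} over dyadic ranges of $\alpha$, and using $\delta-q=\delta_m>0$, we get
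\begin{equation*}
\int_XM^2\,d\mu_X\ll\theta^{\delta_m}e^{-2(n-1-\delta)(\ell-R)}.
\end{equation*}
Integrate \eqref{Sbound} against $\nu_\ell$. By Cauchy--Schwarz, \eqref{meandeg} and $v_\ell\ll e^{(m-1)\ell}$,
\begin{equation*}
\int_X(\ell-S_\ell)\,d\nu_\ell\leq R-2\log\sin(\theta/2)+O\Big(\ell e^{-\delta_mR}+\ell e^{(n-1-\delta)R}\theta^{\delta_m/2}\Big).
\end{equation*}
Choosing first $R$ large, then $\theta$ small, and then $\ell$ large makes this less than $\eps\ell$.
\end{proof}

\section{Proofs of Theorems \ref{slicethm}, \ref{horothm} and \ref{countthm}}\label{proofsec}

\subsection{The hitting measure}

\begin{prop}\label{frostprop}
Let $0<\eps<\min\lbrace1,\delta_m\rbrace$. There are $\ell\geq\ell_0$, a finite set $\scrF\subset\scrQ$ and constants $A,C>0$ with the following property. Let $x=(p,P)$ satisfy $\scrY_\scrF(x)<\infty$. Then there are an event $\scrG$ with $\PP_x(\scrG)\geq\frac12$ and an integer $N_1$ such that the following hold for the $\ell$-walk.
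\begin{enumerate}
\item On $\scrG$, the walk converges to a point $\eta\in\Lambda\cap\partial P$. For $N\geq N_1$ it satisfies $D_N\geq(1-\eps)\ell N$ and $\angle_p(u_N,\eta)\leq Ce^{-(1-\eps)\ell N}$.
\item For all $\zeta\in\partial P$ and $r>0$,
\begin{equation*}
\PP_x\big(\scrG\cap\lbrace\eta\in\capp_p(\zeta,r)\rbrace\big)\leq C\,\scrY_\scrF(x)^Ar^{\delta_m-\eps}.
\end{equation*}
\end{enumerate}
\end{prop}

\begin{proof}
Put $\eps':=\eps/2m$. Fix $\ell\geq\ell_0$ so large that Proposition \ref{degprop} holds for $\eps'$ and that $v_\ell\leq e^{(m-1+\eps')\ell}$. Implied constants may now depend on $\ell$ and $\eps$, but not on $x$. Let $\scrG_N$ be the event that
\begin{equation*}
\sum_{j<N}\log\deg(x_j)\geq(\delta_m-\eps')\ell N\qquad\text{and}\qquad D_N\geq(1-\eps')\ell N.
\end{equation*}
Apply Theorem \ref{equithm} to $\log\deg$ and to $S_\ell$, and apply Azuma's inequality to \eqref{speeddrift}. We obtain a finite set $\scrF$ and constants $c,C'>0$ such that $\PP_x(\scrG_N)\geq1-C'e^{-cN}$ for $N\geq C'\log\scrY_\scrF(x)$. Hence there is $N_1\ll1+\log\scrY_\scrF(x)$ such that $\scrG:=\bigcap_{N\geq N_1}\scrG_N$ has probability at least $\frac12$.

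Put $r_N:=e^{-(1-\eps')\ell N}$. Since $\angle_p(u_j,u_{j+1})\ll e^{-D_j}$, on $\scrG$ the walk converges to a point $\eta\in\partial P$, with $\angle_p(u_N,\eta)\ll r_N$ for $N\geq N_1$. The walk stays in $\scrC$, so $\eta\in\Lambda$. This proves \textit{(1)}.

Let $N\geq N_1$. Suppose that $\scrG$ holds and that $\eta\in\capp_p(\zeta,r_N)$. Then $\angle_p(u_N,\zeta)\ll r_N$ and $(1-\eps')\ell N\leq D_N\leq\ell N$. By \eqref{busemann}, the Poisson kernel $k:=e^{-(m-1)b_\zeta}$ satisfies
\begin{equation}\label{poisson}
k(p_N)\gg e^{(m-1)(1-2\eps')\ell N}.
\end{equation}

The function $k$ is harmonic on $P$, and $k(p)=1$. By the mean value property, the integral of $k(y_N)$ over all sequences $(y_1,\ldots,y_N)\in P^N$ that start from $p$ and have steps of length at most $\ell$ equals $v_\ell^N$. The sequences satisfying \eqref{poisson} therefore have volume $\ll v_\ell^Ne^{-(m-1)(1-2\eps')\ell N}$. On $\scrG_N$, the density of $(p_1,\ldots,p_N)$ with respect to this volume is $\prod_{j<N}\deg(x_j)^{-1}\leq e^{-(\delta_m-\eps')\ell N}$. Multiplying the two bounds gives
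\begin{equation*}
\PP_x\big(\scrG\cap\lbrace\eta\in\capp_p(\zeta,r_N)\rbrace\big)\ll e^{-(\delta_m-2m\eps')\ell N}\leq r_N^{\delta_m-\eps}.
\end{equation*}
This proves \textit{(2)} for $r\leq r_{N_1}$. For larger $r$, the probability is at most $1\leq(r/r_{N_1})^{\delta_m-\eps}$, and $r_{N_1}^{-1}\ll\scrY_\scrF(x)^{O(1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{slicethm}}
We may assume that $\eps<\min\lbrace1,\delta_m\rbrace$. Let $\scrF$ be as in Proposition \ref{frostprop}. Suppose that $P$ meets $\scrC$ and lies in no translate of a member of $\scrF$, and let $p\in\scrC_P$. Then $\scrY_\scrF(p,P)<\infty$. The law of $\eta$ on $\scrG$ is a non-zero measure on $\Lambda\cap\partial P$ that gives mass $O(r^{\delta_m-\eps})$ to caps of radius $r$. The mass distribution principle gives $\dimH(\Lambda\cap\partial P)\geq\delta_m-\eps$. For a generic plane this holds for every $\eps$. \qed

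\subsection{Proof of Theorem \ref{horothm}}
Again we may assume that $\eps<\min\lbrace1,\delta_m\rbrace$. We translate $\scrC$ and $\Lambda$ by $g^{-1}$ and work in the upper half-space. Thus $\infty\in\Lambda$, and $(0,y)\in\scrC$ for all $y\geq1$. Let
\begin{equation*}
E:=\lbrace t\in\RR^{m-1}\,:\,(t,1)\in\scrC\rbrace.
\end{equation*}

We first note that if $t_0\in E$, then $E$ contains at least half of the ball $|t-t_0|\leq r_0$. Indeed, at most one hole meets the corresponding piece of the horosphere. Since $\infty\in\Lambda$, this hole is a Euclidean half-ball or a vertical half-space. Its trace on the horosphere is therefore convex, and it omits $t_0$. Taking $t_0=0$ proves the theorem for bounded $T$.

Take $\ell$, $\scrF$ and $A$ from Proposition \ref{frostprop}. By Lemma \ref{halflem}, there is $\theta_0>0$ such that, for any starting point and any prescribed cap of radius $\theta_0$ centred in $\partial P$, the walk converges to a point of that cap with probability at most $\frac14$. Choose $C_2\geq1$ such that every $t\in\RR^{m-1}$ outside $\capp_{(0,y)}(\infty,\theta_0)$ satisfies $|t|\leq\frac12C_2y$.

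Let $T\geq C_2$, and run the walk on $P_0$ from $p=(0,T/C_2)$. By Proposition \ref{heightprop} \textit{(3)}, the height of this starting point is at most $C_2\scrY_\scrF(\Gamma ga_T)$, which we may assume to be finite. The law of $\eta$ on $\scrG$ gives mass at least $\frac14$ to $\Lambda\cap\lbrace t\in\RR^{m-1}\,:\,|t|\leq T/2\rbrace$.

A Euclidean ball of radius $1$ lies in a cap of radius $O(1/T)$ at $p$. It thus has mass $O(\scrY_\scrF(\Gamma ga_T)^AT^{\eps-\delta_m})$. It follows that there are
\begin{equation*}
\gg T^{\delta_m-\eps}\,\scrY_\scrF(\Gamma ga_T)^{-A}
\end{equation*}
points $t_i\in\Lambda\cap\RR^{m-1}$ with $|t_i|\leq T/2$ and mutual distances at least $1$. Each $(t_i,1)$ lies on the geodesic from $t_i$ to $\infty$, so $t_i\in E$. The balls of radius $r_0$ about the $t_i$ are disjoint and lie in $\lbrace|t|\leq T\rbrace$, and $E$ contains at least half of each. \qed

\subsection{Proof of Theorem \ref{countthm}}
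Fix $p\in\scrC_P$ and a small $\eps>0$, and apply Proposition \ref{frostprop} to $x=(p,P)$. Implied constants may now depend on $x$, $\eps$ and $\scrO$.

Since $\scrO\subset\scrP^*$ is open and non-empty, there are $R_0>0$ and a continuous function $\varphi\geq0$ on $X$ with $\int\varphi\,d\nu_\ell>0$ and the following property. Whenever $\varphi(y,P)>0$, there is $\gamma\in\Gamma$ with $\gamma P\in\scrO$ and $\dist(\gamma\cdot y,o)\leq R_0$.

Apply Theorem \ref{equithm} at the times $\lceil(1-\eps)N\rceil$ and $N$. With probability tending to one, $\varphi(x_j)>0$ for some $j\in[(1-\eps)N,N]$. So for each large $N$ there is a fixed $j$ in this range with
\begin{equation*}
\PP_x\big(\scrG\cap\lbrace\varphi(x_j)>0\rbrace\big)\geq\frac1{4N}.
\end{equation*}
On this event, $p_j$ is within $R_0$ of $\gamma^{-1}\cdot o$ for some $\gamma$ with $\gamma P\in\scrO$ and $\dist(o,\gamma\cdot o)\leq\ell N+O(1)$.

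For a given $\gamma$, Proposition \ref{frostprop} \textit{(1)} then confines $\eta$ to a fixed cap of radius $O(e^{-(1-\eps)\ell j})$. By \textit{(2)}, each $\gamma$ accounts for probability $O(e^{-(1-\eps)^2(\delta_m-\eps)\ell N})$. The number of such $\gamma$ is therefore
\begin{equation*}
\gg N^{-1}e^{(1-\eps)^2(\delta_m-\eps)\ell N}.
\end{equation*}
Hence the lower limit in the theorem is at least $(1-\eps)^2(\delta_m-\eps)$. Letting $\eps\to0$ completes the proof. \qed

\end{document}
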